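\documentclass[a4paper,12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{oss}[teo]{Observation}
\newenvironment{claim}{\par\smallskip\noindent\underline{Claim:}\space}{\par}
\newenvironment{claimproof}{\par\smallskip\noindent\underline{Proof:}\space}{\hfill$\blacksquare$\par\smallskip}

\newcommand{\Ox}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\title{Subadditivity and Albanese Surjectivity beyond Abundance in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

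\begin{document}
\maketitle

\begin{abstract}
In every characteristic $p>0$ and every dimension, we prove Iitaka's conjecture over subvarieties of general type of abelian varieties, provided that the numerical dimension of the generic fiber exceeds its Kodaira dimension by at most one. No separability, ordinarity or minimal model is assumed. As a corollary, Kawamata's characterization of abelian varieties holds for varieties of numerical dimension at most two.
\end{abstract}

\section{Introduction}

The classification of irregular complex varieties begins with the following theorem.

\begin{teo}[Kawamata, \cite{Kaw81}]\label{kawamata}
Let $X$ be a smooth complex projective variety with $\kappa(X)=0$. Then its Albanese morphism is surjective. In particular $b_1(X)\leq 2\dim X$, and equality holds exactly when $X$ is birational to an abelian variety.
\end{teo}

The surjectivity is a case of Iitaka's subadditivity conjecture, with base a subvariety of general type of an abelian variety. It is also one of the basic applications of Generic Vanishing \cite{EL97}. In positive characteristic, Generic Vanishing is false \cite{HK13}, already for surfaces \cite{Fil16}, and so is subadditivity over an arbitrary base \cite{CEKZ21}. One would like to know whether Theorem \ref{kawamata} survives.

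So far there have been two approaches. The first one assumes that some pluricanonical form is stable under the trace of Frobenius. In this way Hacon, Patakfalvi and Zhang proved Theorem \ref{kawamata} for varieties of Frobenius stable Kodaira dimension zero \cite{HP16,HPZ19}, and Baudin obtained a case of subadditivity \cite{Bau24}. For the usual Kodaira dimension, \cite{HPZ19} treats generically finite Albanese morphisms, and leaves the characterization by $b_1$ open. The second approach goes through minimal models. It gives subadditivity results for threefolds when $p>5$ \cite{Zha17}. In higher dimension, Ejiri proved numerical versions for fibers with nef canonical class, and cases of Iitaka's conjecture when the canonical class is relatively semiample \cite{Eji22}. Abundance itself has only recently been proved for threefolds with $p>42$ \cite{BWX26}.

Here we produce pluricanonical forms with neither kind of hypothesis. We work over an algebraically closed field $k$ of characteristic $p>0$. For a divisor $D$ with $\kappa(D)\geq 0$ and an ample divisor $B$, we use the numerical dimension
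\begin{equation}
\nu(D)=\inf\lbrace \alpha\geq 0 \mid \vol(B+aD)=O(a^{\alpha}) \text{ as } a\to\infty\rbrace .
\end{equation}
This is the usual one if $D$ is nef. Abundance predicts that $\nu=\kappa$ for canonical divisors.

\begin{teo}[Main Result]\label{main}
Let $f:X\to A$ be a morphism from a smooth projective variety to an abelian variety. Assume that $Y=f(X)$ has finite stabilizer in $A$. Let $G$ be the generic fiber of $X\to Y$. If $\kappa(G)\geq 0$ and $\nu(G)\leq\kappa(G)+1$, then
\begin{equation}\label{iitaka}
\kappa(X)=\kappa(G)+\dim Y .
\end{equation}
\end{teo}

The condition on $Y$ says that it is of general type \cite{Abr94}. For instance, $Y$ can be any curve of genus at least two. The invariants of $G$ are those of $K_X|_G$, and $G$ may be geometrically non-normal or non-reduced. The bound on $\nu(G)$ is automatic if $\kappa(G)\geq\dim G-2$. It can also be traded for a bound on $X$.

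\begin{cor}\label{total}
Let $f:X\to A$ be a morphism from a smooth projective variety to an abelian variety, whose image $Y$ has finite stabilizer. If $\kappa(X)\geq 0$ and $\nu(X)\leq\kappa(X)+2$, then \eqref{iitaka} holds.
\end{cor}

\begin{cor}\label{albanese}
Let $X$ be a smooth projective variety with $\kappa(X)=0$ and $\nu(X)\leq 2$. Then its Albanese morphism is surjective. Furthermore, $X$ is birational to an abelian variety if and only if $b_1(X)=2\dim X$.
\end{cor}

In particular, this covers all threefolds with $\kappa=0$, including those in characteristic $2$, $3$ and $5$.

\begin{oss}
We do not obtain Theorem \ref{kawamata} in full. The bounds on $\nu$ would follow from abundance, but we cannot remove them: the count in Proposition \ref{key} gives no contradiction for faster growth. We also do not prove that the Albanese fibers are connected.
\end{oss}

The proof has two parts. In Sections 2 and 3 we show that, once a fixed ample divisor $B$ is added, powers of a pluricanonical form on $G$ are generated by global sections of $B+n(mK_X-f^*H)$, with $H$ ample. This combines the iteration of Siu and P\u{a}un \cite{Pau07}, the minimal twist argument of Popa and Schnell \cite{PS14}, and a form of Viehweg's product trick \cite{Vie83}. Related generation statements in positive characteristic are in \cite{Eji22}.

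The main step is to remove $B$. Over $\mathbb{C}$ one avoids it by using singular metrics, as in \cite{Sch22}. In Section 4 we argue instead that, if \eqref{iitaka} fails, then Wronskians force the volumes on the Iitaka fiber to grow faster than linearly. The use of Wronskians and filtrations is borrowed from Cartan's second main theorem and its descendants \cite{RV20}. The lower bound that we play against it is close in spirit to Zhang's inequality on successive minima \cite{Zha95}.

\section{Generation with a bounded twist}

We regard sections of divisors as rational functions. If $U$ is a space of functions, $U^n$ denotes the span of the $n$-fold products, and $\Lambda U$ the span over a ring $\Lambda$. We write $\Lambda^{(q)}$ for the subring of $q$-th powers. The letter $C$ stands for constants that may change from line to line.

On a projective variety over any field, the volume of a graded linear series is a limit, and it is approximated by subalgebras generated in one degree \cite[\S 8]{Cut14}. We compute $\kappa$ on the normalization. Both $\kappa$ and $\nu$ are unchanged by generically finite pullback, and by passing to a reduced component after a field extension. Moreover, $\nu$ does not depend on $B$. As the volume is locally Lipschitz, a divisor that is not big on a $d$-fold has $\nu\leq d-1$.

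Let $W$ be a smooth projective variety, and $\Lambda\subset k(W)$ a localization of a subalgebra $k[t_1,\ldots,t_s]$. We denote by $W_\Lambda$ the closure of $\Spec k(W)$ in $W\times\Spec\Lambda$. When $\Lambda$ is a field, this is the generic fiber of the rational map $(t_1,\ldots,t_s)$. Fix an effective divisor $M\neq 0$ with $t_i\in H^0(W,M)$ for all $i$.

\begin{prop}\label{twist}
Let $\Delta\geq 0$ be a $\Q$-divisor on $W$, with denominators prime to $p$ and multiplicity less than $1$ at every point. Set $L=K_W+\Delta$, and let $m>0$ be such that $mL$ is integral. Let
\[
0\neq U\subset H^0(W_\Lambda,mL)\cap H^0(W,mL+cM)
\]
be a $k$-subspace, for some integer $c\geq 0$. Then there is a very ample $B$ such that
\begin{equation}
U^nH^0(W,B)\subset\Lambda H^0\big(W,B+nm(L+(s+1)M)\big)\quad\forall n\geq 0 .
\end{equation}
\end{prop}

\begin{proof}
Fix a power $q_0>1$ of $p$ with $(q_0-1)\Delta$ integral, and let $q$ range over the powers of $q_0$. The trace of Frobenius gives additive maps $\psi_q:k(W)\to k(W)$ with $\psi_q(u^qw)=u\psi_q(w)$ and
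\begin{equation}\label{trace}
\psi_q\big(H^0(W,qN-(q-1)L)\big)\subset H^0(W,N)
\end{equation}
for every integral divisor $N$. Since $(q_0-1)\Delta$ has multiplicity less than $q_0$ everywhere, the corresponding map of sheaves for $q_0$ is surjective by Fedder's criterion.

Take for $B$ a high multiple of an ample divisor. Apply Fujita vanishing \cite{Fuj83} to the kernel of that map, twisted by the divisors $B+(q-1)(B-L)$. By induction on $q$, equality holds in \eqref{trace} for $N=B$ and all $q$. By Serre vanishing and Castelnuovo--Mumford regularity, we may also assume that
\begin{equation}\label{regularity}
H^0(W_\Lambda,iB-eL)=\Lambda\,H^0(W,B)^{i-1}H^0(W,B-eL)
\end{equation}
for all $i\geq 1$ and all integers $0\leq e<m$ such that $eL$ is integral.

Set $N_n=B+nmL$. Let $\theta_n$ be the least integer with
\[
U^nH^0(W,B)\subset\Lambda H^0(W,N_n+\theta_nM).
\]
It exists, and $\theta_n\leq nc$. It is enough to prove that $\theta_{n+1}\leq\theta_n+m(s+1)$.

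Write $q-1=jm+e$ with $0\leq e<m$; then $eL$ is integral. Let $u\in U$, $v\in U^n$ and $\beta\in H^0(W,B)$. Choose $\beta'\in H^0(W,qB-(q-1)L)$ with $\psi_q(\beta')=\beta$. Then
\begin{equation}
uv\beta=\psi_q\big(v^j\,(uv)^{q-j}\,u^j\beta'\big).
\end{equation}
We have $u^j\beta'\in H^0(W_\Lambda,qB-eL)$. By \eqref{regularity}, the argument of $\psi_q$ lies in
\[
\Lambda\,\big(U^nH^0(W,B)\big)^j\big(U^{n+1}H^0(W,B)\big)^{q-1-j}\,U^{n+1}H^0(W,B-eL).
\]
This is contained in $\Lambda H^0(W,qN_{n+1}-(q-1)L+\theta M)$, where
\[
\theta=j\theta_n+(q-1-j)\theta_{n+1}+(n+1)c .
\]
The ring $\Lambda$ is spanned over $\Lambda^{(q)}$ by the monomials in the $t_i$ with exponents less than $q$, and these belong to $H^0(W,sqM)$. Therefore \eqref{trace} gives $\theta_{n+1}\leq\theta/q+s+1$. As $q\to\infty$, we obtain
\[
\theta_{n+1}\leq\tfrac1m\theta_n+\big(1-\tfrac1m\big)\theta_{n+1}+s+1 ,
\]
which is the desired inequality.
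\end{proof}

\begin{cor}\label{additive}
Let $X$ be smooth and projective, and consider fields $k\subset E\subset E'=k(t_1,\ldots,t_s)\subset k(X)$. Let $M\neq 0$ be effective with $t_i\in H^0(X,M)$. Assume that, on $X_E$, a positive multiple of $K_X$ is effective and $cK_X-M$ is pseudo-effective for some $c>0$. Then
\[
\nu(X_E,K_X)\geq\nu(X_{E'},K_X)+\mathrm{trdeg}(E'/E).
\]
\end{cor}

\begin{proof}
Let $d=\dim X_{E'}$ and $e=\mathrm{trdeg}(E'/E)$. Fix a smooth ample divisor $B_0$ on $X$, and set $L=K_X+B_0/a$, with $a\geq 2$ prime to $p$. Choose $m$ so that the subalgebra generated by $H^0(X_{E'},mL)$ accounts for at least half of $\vol(X_{E'},L)$. After clearing denominators in $k[t_1,\ldots,t_s]$, an $E'$-basis of this space consists of sections of $mL$ over $X\setminus M$. So Proposition \ref{twist} applies to its $k$-span.

Thus, for $n\gg0$, the space $H^0(X,B+nm(L+(s+1)M))$ contains at least $\frac13\vol(X_{E'},L)(nm)^d/d!$ elements that are independent over $E'$. Choose a transcendence basis of $E'/E$ among the $t_i$, and multiply these elements by its monomials of degree at most $nm$. The products are independent over $E$. Hence
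\[
\vol(X_E,L+(s+2)M)\geq\tfrac13\vol(X_{E'},L).
\]
After scaling by $a$, this yields
\[
\vol\big(X_E,B_0+a(1+(s+2)c)K_X\big)\geq\tfrac13\,a^{e}\vol(X_{E'},B_0+aK_X).
\]
Both volumes increase with $a$, so the restriction $p\nmid a$ is harmless.
\end{proof}

\section{Positivity coming from the base}

The twist in Proposition \ref{twist} does not depend on $\Delta$. We use the finiteness of the stabilizer to find a boundary that outweighs it.

Let $N$ be prime to $p$, and let $X'$ be a component of $\lbrace(x,t)\in X\times A\mid f(x)=Nt\rbrace$, with $f'(x,t)=t$. Then $X'\to X$ is finite \'etale. Replacing $f$ by $f'$ changes neither $\dim Y$, nor the invariants $\kappa$ and $\nu$ of $X$ and $G$.

\begin{prop}\label{base}
Let $X$ be smooth and projective, and let $f:X\to A$ have image $Y$ of positive dimension with finite stabilizer. Assume $\kappa(G)\geq 0$. After replacing $f$ by some $f'$ as above, there exist
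\begin{itemize}
\item a divisor $D$, linearly equivalent to a positive multiple of $K_X$ and effective on $G$;
\item an ample divisor $H$ on $A$ whose support does not contain $Y$, and an effective divisor $B$ on $X$,
\end{itemize}
such that
\begin{equation}\label{generated}
1\in k(Y)\,H^0\big(X,B+n(D-f^*H)\big)\quad\forall n\geq 0 .
\end{equation}
\end{prop}

\begin{proof}
Fix a symmetric very ample $\Theta$ on $A$, and set $s=h^0(A,\Theta)$. As $\kappa(G)\geq 0$, there is a nonzero section $\sigma$ of $m_0K_X+c_0f^*\Theta$ for some positive integers $m_0,c_0$.

The stabilizer of $Y$ is $\bigcap_{y\in Y}(Y-y)$, and finitely many $y$ suffice in this intersection. Hence, for some $r$, the morphism
\[
\mu:Y^r\times A\to A^r,\qquad(y_1,\ldots,y_r,t)\mapsto(y_1-t,\ldots,y_r-t)
\]
has a non-empty finite fiber. So $P=\mu^*\Theta^{\boxtimes r}$ is big and base point free. Set $W=X^r\times A$, with projection $\pi:W\to A$, and keep the name $P$ for the pullback to $W$. By Kodaira's lemma on $Y^r\times A$, we have $eP\sim R+\pi^*\Theta$ for some $e>0$ and $R\geq 0$.

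Let $l$ be prime to $p$, set $j=l(c_0+1)$, and choose general $P_1,\ldots,P_j\in|P|$. At most $\dim W$ of them pass through any point, and the members of $|P|$ have bounded multiplicities. So $\frac1l(R+\sum P_i)$ has multiplicity less than $1$ everywhere if $l$ is large. Fix such an $l$, and then $N$ prime to $p$ with $N^2>l(s+1)$. Let $\Delta$ and $P'$ be the pullbacks of $\frac1l(R+\sum P_i)$ and $P$ under the \'etale map $(x,t)\mapsto(x,Nt)$ of $W$. Then
\begin{equation}
\Delta\sim_{\Q}bP'-\tfrac{N^2}{l}\pi^*\Theta,\qquad b=\tfrac{e+j}{l}>c_0 .
\end{equation}

Embed $X'$ in $W$ by $\iota(x,t)=(x,\ldots,x,t)$. We have $\iota^*P'\sim 0$ and $\iota^*K_W\sim rK_{X'}$. Let $\xi$ be the generic point of $f'(X')$, and choose the effective divisor $\Theta$ in its linear series so that it misses $\xi$. Take $\Lambda=\Ox_{A,\xi}$, $M=\pi^*\Theta$, and a basis $t_1,\ldots,t_s$ of $H^0(A,\Theta)$. Then $W_\Lambda=X^r\times\Spec\Lambda$.

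Set $L=K_W+\Delta$. Since $b>c_0$, the difference $m_0L-(m_0K_X+c_0f^*\Theta)^{\boxtimes r}$ is, on $W_\Lambda$, the pullback of a relatively ample $\Q$-line bundle on $A^r\times\Spec\Lambda$. Using $\sigma^{\boxtimes r}$, we find for sufficiently divisible $m$ a section $u$ of $mL$ on $W_\Lambda$ that does not vanish at the generic point of $\iota(X')$. After multiplying by a unit of $\Lambda$, it extends over $W\setminus M$.

Apply Proposition \ref{twist} to $U=ku$, and choose $\beta\in H^0(W,B)$ not vanishing identically on $\iota(X')$. We have
\[
\iota^*\big(m(L+(s+1)M)\big)\sim mrK_{X'}-f'^*H,\qquad H=m\big(\tfrac{N^2}{l}-s-1\big)\Theta .
\]
Define $D$ so that $D-f'^*H$ is the divisor of the rational section $\iota^*u$ of this line bundle, and rename $B$ the divisor of $\iota^*\beta$. Restricting to $X'$ the expression of $u^n\beta$ as a $\Lambda$-combination of global sections gives \eqref{generated}.
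\end{proof}

\section{A proof of subadditivity}

\subsection{Two estimates on valuations}

Let $g:V\to Z$ be a morphism of normal projective varieties over an algebraically closed field, with $g_*\Ox_V=\Ox_Z$ and generic fiber $\Phi$. Let $K$ be the function field of $Z$. If a prime divisor $E\subset V$ dominates a prime divisor $c\subset Z$, we denote by $v_E$ the multiple of $\ord_E$ that restricts to $\ord_c$ on $K$.

\begin{lemma}\label{izumi}
Fix $c$ and an ample Cartier divisor $B$ on $V$. There is $C$ such that $|v_E(w)-v_{E'}(w)|\leq Cn$ for all $E,E'$ dominating $c$, all $n\geq 1$ and all $0\neq w\in H^0(\Phi,nB)$.
\end{lemma}

\begin{proof}
Let $\Ox=\Ox_{Z,c}$ and $R=\bigoplus_nH^0(V\times_Z\Spec\Ox,nB)\,T^n$. The localization of $R$ at its homogeneous maximal ideal $\mathfrak m$ is normal and excellent, hence analytically irreducible. Fix a large integer $b$. The formula
\[
\tilde v_E\Big(\sum w_nT^n\Big)=\min_n\big(v_E(w_n)+nb\big)
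\]
defines a divisorial valuation centered at $\mathfrak m$. By the Izumi--Rees theorem \cite{Ree89}, any two such valuations are linearly comparable, so $\tilde v_E\leq C\tilde v_{E'}$ on $R$ for all $E,E'$.

Multiplying $w$ by an element of $K$, we may assume that $wT^n$ lies in $R$ and is not divisible by the uniformizer of $\Ox$. Then $\tilde v_E(wT^n)\leq Cn$ for at least one $E$. Hence $0\leq\tilde v_E(wT^n)\leq Cn$ for all $E$, and the statement follows.
\end{proof}

Now suppose that $\Phi$ is geometrically integral of dimension $d$, and fix a separating transcendence basis $x_1,\ldots,x_d$ of $k(V)/K$. Let $\partial_I$, for $I\in\mathbb N^d$, be the Hasse derivatives. Thus $T(w)=\sum\partial_I(w)u^I$ is the $K$-algebra homomorphism $k(V)\to k(V)[[u_1,\ldots,u_d]]$ that lifts the identity and sends $x_i$ to $x_i+u_i$.

\begin{lemma}\label{hasse}
For all but finitely many prime divisors $E\subset V$, every $\partial_I$ preserves $\Ox_{V,E}$. For each $E$ there is $C$ such that $\ord_E(\partial_Iw)\geq\ord_E(w)-C|I|$ for all $w$ and $I$.
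\end{lemma}

\begin{proof}
The first assertion holds because $(g,x_1,\ldots,x_d)$ is \'etale on a dense open set.

For the second, let $\varpi$ be a uniformizer at $E$. Given $y\in k(V)$, its separable equation over $K(x_1,\ldots,x_d)$ shows that $z=T(y)-y$ satisfies $z=Q(u,z)$. Here $Q$ is a polynomial over $k(V)$, each of whose monomials is divisible by $z^2$ or by some $u_i$. Substitute $z=\varpi^{e}z'$ and $u=\varpi^{2e}u'$. For all large $e$ the equation for $z'$ has coefficients in $\Ox_{V,E}$, and so $z'\in(u')\Ox_{V,E}[[u']]$.

Choose one $e\geq 1$ that works for $\varpi$ and for the generators of a $k$-algebra of finite type with localization $\Ox_{V,E}$. Then $T$ maps $\Ox_{V,E}$ into $\Ox_{V,E}[[u']]$, and $T(\varpi)/\varpi$ is a unit of this ring. The assertion follows with $C=2e$.
\end{proof}

\subsection{Multiplicities at a very general point}

The next lemma will bound the order of the derivatives in our Wronskians.

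\begin{lemma}\label{multiplicity}
Let $V$ be a projective variety over an uncountable algebraically closed field. Let $D$ and $B$ be effective Cartier divisors, with $B$ ample, $\kappa(D)=0$ and $\nu(D)<2$. Then every dense open set contains a smooth point $x\notin B\cup D$ such that
\[
\rho(a)=\sup\big\lbrace \ord_x(w)/n \mid n\geq 1,\ 0\neq w\in H^0(V,n(B+aD))\big\rbrace
\]
is $o(a)$ as $a\to\infty$.
\end{lemma}

\begin{proof}
By \cite{dJ96}, and after enlarging $B$, we may assume that $V$ is smooth and $B$ is very ample. If $d=\dim V\leq 1$, then $D=0$ and there is nothing to prove. So let $d\geq 2$. As $\nu(D)<2$, we have
\begin{equation}\label{smallvolume}
\vol(D+\delta B)=o(\delta^{d-2})\quad\text{as }\delta\to 0 .
\end{equation}
Call an effective divisor $P$ \emph{small} if $D-cP$ is pseudo-effective for some $c>0$.

\begin{claim}
A small divisor does not move in a linear pencil.
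\end{claim}
\begin{claimproof}
Otherwise, take the normalized graph $V'$ of the pencil, and its Stein factorization $g:V'\to Z$ over a curve. Within this claim, $B$ denotes a very ample divisor on $V'$ with $B\geq D$. For a general fiber $F$ and some rational $c>0$, the divisor $D-cF$ is pseudo-effective. Since $\kappa(D)=0$, every fiber has a component that is not in $D$.

For rational $\delta>0$, choose $0\neq w\in H^0(V',n(D+\delta B-cF))$ with $n$ sufficiently divisible. Let $j\geq 0$ be minimal such that the poles of $w$ on the generic fiber are bounded by $n(jD+\delta B)$. Along components of fibers that are not in $D$, the poles of $w$ are bounded by $n\delta B$. By Lemma \ref{izumi}, its poles along the vertical components of $D$ have order at most $Cn(j+\delta)$. Thus
\[
\dv(w)+Cn(j+\delta)B\geq ncF,
\]
with $C$ independent of $\delta$ and $w$. Taking degrees, we find $j_0>0$ such that $j\geq j_0$ for all small $\delta$.

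Let $N\leq n(D+\delta B)$ be the free part of the pencil $\langle 1,w\rangle$ on a higher model. The function $w$ has a pole of order at least $nj$ along a horizontal divisor, so $N\cdot F\cdot B^{d-2}\geq nj$. Therefore
\[
\vol(2D+3\delta B)\geq(N/n+cF+\delta B)^d\geq cj_0\delta^{d-2},
\]
which contradicts \eqref{smallvolume}.
\end{claimproof}

It follows that there are only countably many small prime divisors. If not, infinitely many would lie in one algebraic equivalence class, and we would get a non-constant family of small divisors over a curve. Sums of more than $\dim\mathrm{Pic}^0(V)$ members of this family are small, and by dimension some of them move linearly. This contradicts the claim.

Choose $x$ in the given open set, outside $B$ and all small prime divisors. In particular $x\notin D$. Suppose that $\rho(a)$ is not $o(a)$. Then there is $c>0$ such that, for each rational $\delta>0$, some effective $\Gamma_\delta\sim_{\Q}D+\delta B$ has $\mult_x\Gamma_\delta\geq c$.

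Fix $\delta$, and set $\Gamma=\Gamma_\delta$. The components of $\Gamma$ through $x$ are not small, so their coefficients in $\Gamma_{\delta'}$ tend to zero with $\delta'$. For $\delta'$ small, put $\Gamma'=\Gamma_{\delta'}+(\delta-\delta')B$. Let $\Gamma''$ be the part of $\Gamma'$ formed by the components that pass through $x$ and are not in $\Gamma$. Then $\mult_x\Gamma''\geq c/2$.

For divisible $n$, the linear series spanned by $n\Gamma$, $n\Gamma'$ and $n(D+\delta B)$ is free at $x$. Let $N$ be its free part on the normalized blow-up of its base ideal. One member of $|N|$ contains the strict transform of $n\Gamma''$. Another agrees with $n\Gamma$ near $x$, and meets that strict transform properly. Hence
\[
N^2\cdot B^{d-2}\geq n^2\mult_x\Gamma\cdot\mult_x\Gamma''\geq n^2c^2/2 .
\]
This gives $\vol(D+2\delta B)\geq(N/n+\delta B)^d\geq c^2\delta^{d-2}/2$, against \eqref{smallvolume}.
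\end{proof}

\subsection{Generation implies effectivity}

We can now remove the ample twist. The canonical divisor plays no role in this step.

\begin{prop}\label{key}
Let $g:V\to Z$ be an equidimensional morphism from a normal projective variety onto a smooth projective variety of positive dimension. Assume that the generic fiber $\Phi$ is geometrically integral over $K=k(Z)$. Let $D$ and $B$ be Cartier divisors on $V$, and $H$ a big divisor on $Z$, such that
\begin{itemize}
\item $D|_\Phi$ is effective, with $\kappa(D|_\Phi)=0$ and $\nu(D|_\Phi)\leq 1$;
\item $1\in K\,H^0(V,B+n(D-g^*H))$ for all $n\geq 0$.
\end{itemize}
Then $\kappa(D)\geq\dim Z$.
\end{prop}

\begin{proof}
Let $d=\dim\Phi$. We may enlarge $B$, so assume that it is ample and effective, and that $B\geq D$. Assume also that its support contains the finitely many exceptions in Lemma \ref{hasse}, and the finitely many $g^*c$ that are not prime, where $c$ ranges over the prime divisors of $Z$.

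For each $c$, let $d_c$ be the minimum of $\ord_E(D)/\ord_E(g^*c)$ over the components $E$ of $g^*c$, and let $E_c$ attain it. Set $D_Z=\sum d_cc$. By equidimensionality $D\geq g^*D_Z$, so it suffices to show that $D_Z$ is big.

Suppose it is not. Then there is a nonzero linear form $\ell$ on $N^1(Z)_{\mathbb R}$ that is non-negative on effective divisors and has $\ell(D_Z)\leq 0$. As $H$ is big, $\epsilon=\ell(H)/2$ is positive. Define the \emph{height} of $w\in k(V)^\times$ by
\begin{equation}
h(w)=\sum_cv_{E_c}(w)\,\ell(c).
\end{equation}
This is a homomorphism that vanishes on $K^\times$. For integers $a,b\geq 0$, write $S(b,a)=H^0(\Phi,bB+aD)$.

\begin{claim}
There are constants $C_0,C_1\geq 0$ such that, for $w\neq 0$,
\begin{align}
h(w)&\geq 2\epsilon a-C_0b &&\text{if } w\in H^0(V,bB+a(D-g^*H)),\label{lower}\\
h(w)&\leq C_1(a+b) &&\text{if } w\in S(b,a).\label{upper}
\end{align}
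\end{claim}
\begin{claimproof}
The first inequality follows by looking at the order of $w$ along each $E_c$, since $\ell(H-D_Z)\geq 2\epsilon$. For the second, Lemma \ref{izumi} gives
\[
\dv(w)+C(a+b)B\geq g^*\Big(\sum v_{E_c}(w)\,c\Big).
\]
Apply $\Gamma\mapsto\ell(g_*(\Gamma\cdot B^d))$. This is zero on principal divisors and non-negative on effective ones, and it sends the right-hand side to $(B|_\Phi)^d\,h(w)$.
\end{claimproof}

For $\eta>0$, set
\[
\lambda_\eta=\sup\big\lbrace h(w)/a\mid a\geq 1,\ b\leq\eta a,\ 0\neq w\in S(b,a)\big\rbrace,\qquad\lambda=\lim_{\eta\to 0}\lambda_\eta .
\]
These numbers are finite by \eqref{upper}. By \eqref{lower} and the second hypothesis, $\lambda\geq 2\epsilon$.

Let $U(b,a)$ be the $K$-span of the $w\in S(b,a)$ with $h(w)\geq\epsilon a-C_0b$. We have $U(b,a)U(b',a')\subset U(b+b',a+a')$. The second hypothesis and \eqref{lower} give $1\in U(1,a)$ for all $a$. Consequently,
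\begin{equation}\label{nested}
U(b,a)\subset U(b',a')\quad\text{whenever } b'>b \text{ and } a'\geq a .
\end{equation}
Also, $U(n,0)$ contains $H^0(V,nB)$. Thus the limits
\[
\gamma(a)=\lim_{n\to\infty}\frac{\dim_KU(n,na)}{n^d}\leq\frac{\vol(\Phi,B+aD)}{d!}
\]
exist and are positive. Put
\[
\Sigma(a)=\sum_{j=0}^{a-1}\gamma(j),\qquad\mu(a)=\frac{\Sigma(a)}{a\,\gamma(a)} .
\]

\begin{claim}
We have $\displaystyle\limsup_{a\to\infty}\mu(a)\leq\frac{\lambda-\epsilon}{2\lambda-\epsilon}<\frac12$.
\end{claim}
\begin{claimproof}
Fix $a\geq 1$, a rational $\tau\in(0,1)$, and $\lambda'\in(\epsilon,\lambda)$. Choose $0\neq w_0\in S(b_0,a_0)$ with $h(w_0)\geq\lambda'a_0$ and $b_0a<(1-\tau)a_0$. Let $n$ be large and divisible, and write
\[
U=U(n,na),\qquad r=\dim U,\qquad r_j=\dim U(\tau n,\tau nj)\quad(0\leq j<a).
\]
By \eqref{nested}, $U_j=U(\tau n+1,nj)$ is a subspace of $U$ of dimension at least $r_j$. We construct two bases of $U$.

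First, $U_j\subset S(n,nj)$. Choose a basis $e_1,\ldots,e_r$ adapted to the filtration of $U$ by the subspaces $U\cap S(n,nj)$. Then $e_i\in S(n,nj_i)$, with
\begin{equation}\label{poles}
\sum_ij_i\leq ra-\sum_{j<a}r_j .
\end{equation}

Second, the space $w_0^{n(a-j)/a_0}U_j$ lies in $S(n,na)$, by the choice of $b_0$. It is spanned by elements of height at least
\[
n(\epsilon a-C_0)+n(\lambda'-\epsilon)(a-j).
\]
In particular, it lies in $U$. Picking independent elements from these spanning sets for $j=0,1,\ldots,a-1$, and finally from the spanning set of $U$, we obtain a basis $e'_1,\ldots,e'_r$ with
\begin{equation}\label{heights}
\sum_ih(e'_i)\geq rn(\epsilon a-C_0)+n(\lambda'-\epsilon)\sum_{j<a}r_j .
\end{equation}

A Wronskian lets us use both bases at once. Let $\Omega\supset K$ be uncountable and algebraically closed. Apply Lemma \ref{multiplicity} to $\Phi_\Omega$ and to the open set where the $x_i$ are \'etale coordinates. The resulting point $x$ and function $\rho$ do not depend on the choices above. No nonzero element of $U\otimes_K\Omega$ vanishes at $x$ to order greater than $n\rho(a)$. So there are $I_1,\ldots,I_r$, with $|I_t|\leq n\rho(a)$, such that
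\[
w=\det(\partial_{I_t}e_i)\neq 0 .
\]
A change of basis multiplies $w$ by an element of $K^\times$. This affects neither its height nor its poles on $\Phi$.

Expand the determinant in the first basis. Lemma \ref{hasse} gives
\begin{equation}\label{wpoles}
w\in S\Big(b,\,n\sum j_i\Big),\qquad b=\lceil rn(1+C\rho(a))\rceil .
\end{equation}
Now expand it in the second basis. If $E_c\not\subset B$, then $g^*c=E_c$, so every nonzero function is an element of $K$ times a unit at $E_c$. Hence the $\partial_I$ do not decrease $v_{E_c}$. For the finitely many other $c$ we use the second part of Lemma \ref{hasse}. We obtain
\begin{equation}\label{wheight}
h(w)\geq\sum_ih(e'_i)-Crn\rho(a).
\end{equation}
The constants in \eqref{wpoles} and \eqref{wheight} do not depend on $a$, $n$, $\tau$ or $\lambda'$.

As $D|_\Phi$ is effective, \eqref{wpoles} implies $h(w)\leq\lambda_\eta(n\sum j_i+\lceil b/\eta\rceil)$. Combine this with \eqref{poles}, \eqref{heights} and \eqref{wheight}, and divide by $rna$. As $n\to\infty$, the ratio $\sum r_j/(ra)$ tends to $\tau^d\mu(a)$. Letting then $\tau\to 1$ and $\lambda'\to\lambda$, we get
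\begin{equation}
\epsilon+(\lambda-\epsilon)\mu(a)\leq\lambda_\eta\big(1-\mu(a)\big)+C_\eta\frac{1+\rho(a)}{a},
\end{equation}
with $C_\eta$ independent of $a$. Since $\rho(a)=o(a)$, the claim follows by letting first $a\to\infty$ and then $\eta\to 0$.
\end{claimproof}

By the claim, there is $\alpha>2$ such that, for all large $a$,
\[
\Sigma(a+1)=\Sigma(a)\Big(1+\frac{1}{a\mu(a)}\Big)\geq\Sigma(a)\Big(1+\frac{\alpha}{a}\Big).
\]
Thus $\Sigma(a)$ grows at least like $a^\alpha$. On the other hand, $\nu(D|_\Phi)\leq 1$ gives $\Sigma(a)=O(a^{2+\delta})$ for every $\delta>0$. This contradiction shows that $D_Z$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $\kappa(X)\leq\kappa(G)+\dim Y$ is easy addition. For the converse we may assume that $\dim Y>0$, and that $D$, $H$ and $B$ are as in Proposition \ref{base}.

Let $R=\bigcup_nH^0(G,nD)$ be the ring of regular functions on $G\setminus D$. It is integrally closed in $k(X)$, and its fraction field $K_0$ is the function field of the base of the Iitaka fibration of $G$. So $K_0$ has transcendence degree $\kappa(G)$ over $k(Y)$, and $\kappa(X_{K_0},D)=0$.

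Choose $t_1,\ldots,t_s\in R$ generating $K_0$ over $k$. They are sections of a nonzero effective divisor
\[
M=c_1D+f^*H_1,
\]
where $c_1>0$ and $H_1$ is an effective divisor on $A$ not containing $Y$. Corollary \ref{additive}, with $E=k(Y)$ and $E'=K_0$, gives
\begin{equation}
\nu(X_{K_0},D)\leq\nu(G)-\kappa(G)\leq 1 .
\end{equation}

Let $Z_0\subset\mathbb P^s$ be the closure of the image of $(1:t_1:\cdots:t_s)$. Flatten the graph of $X\dashrightarrow Z_0$ by a modification of $Z_0$ \cite{RG71}. Pull it back to a smooth projective alteration $Z$ of this modification \cite{dJ96}, and let $V$ be the normalization of a reduced component. Then $V\to X$ is generically finite and surjective, and $g:V\to Z$ is equidimensional. If $k(Z)$ is large enough, the generic fiber $\Phi$ of $g$ is geometrically integral. We still have $\kappa(D|_\Phi)=0$ and $\nu(D|_\Phi)\leq 1$. The pullback $H_Z$ of the hyperplane at infinity is big, and $g^*H_Z\leq M$ on $V$.

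Choose $c_2>0$ such that $c_2H-H_1$ is linearly equivalent to an effective $H_2$ not containing $Y$. Set
\[
D'=c_2(D-f^*H)+M+f^*H_2\sim(c_1+c_2)D .
\]
Then $D'|_\Phi=(c_1+c_2)D|_\Phi$, and $D'-g^*H_Z\geq c_2(D-f^*H)$ on $V$. Since $k(Y)\subset k(Z)$, \eqref{generated} shows that $D'$ satisfies the hypotheses of Proposition \ref{key}. Hence
\[
\kappa(X)=\kappa(V,D')\geq\dim Z=\kappa(G)+\dim Y .\qedhere
\]
\end{proof}

\subsection{Surjectivity of the Albanese morphism}

\begin{proof}[Proof of Corollary \ref{total}]
We may assume $\dim Y>0$. As $\kappa(X)\geq 0$, we have $\kappa(G)\geq 0$, so Proposition \ref{base} applies. By \eqref{generated}, the divisor $D-f^*H$ is pseudo-effective. Corollary \ref{additive}, with $E=k$ and $E'=k(Y)$, then gives
\[
\nu(G)\leq\nu(X)-\dim Y\leq\kappa(X)+2-\dim Y .
\]
If \eqref{iitaka} failed, easy addition would give $\kappa(X)\leq\kappa(G)+\dim Y-1$. Then $\nu(G)\leq\kappa(G)+1$, which contradicts Theorem \ref{main}.
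\end{proof}

\begin{proof}[Proof of Corollary \ref{albanese}]
Let $a_X:X\to A$ be the Albanese morphism, and $A_0$ the reduced identity component of the stabilizer of $a_X(X)$. The image $Y$ of $X$ in $A/A_0$ has finite stabilizer. By Corollary \ref{total}, $\dim Y\leq\kappa(X)=0$. So $a_X(X)$ is a translate of $A_0$, and the universal property of $A$ forces $a_X(X)=A$.

In particular, $b_1(X)=2\dim A\leq 2\dim X$. If equality holds, $a_X$ is generically finite. By \cite[Theorem 0.2]{HPZ19}, a smooth projective variety with $\kappa=0$ and generically finite Albanese morphism is birational to an abelian variety. The converse follows from the birational invariance of the Albanese variety.
\end{proof}

\end{document}
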